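\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof of Monster Reciprocity]{A Short Proof of the Generalized Monster Reciprocity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Xin's generalization of
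Stanley's monster reciprocity theorem. The generating functions of a
linear Diophantine system are encoded by polynomials in the signs of
the unknowns. Reciprocity holds by parity for polynomials of small
degree, and a telescoping identity lowers the degree. No residues,
partial fractions or roots of unity are needed. The same identity
gives an error term when reciprocity fails.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer matrix $A$ with $r$ rows, $n$ columns and rank $r$, and
a vector $\bb\in\ZZ^r$. The linear Diophantine system
\begin{equation}\label{e-system}
A\alpha=\bb
\end{equation}
gives rise to the two rational functions
\[
E(\bx;\bb)=\sum_{\alpha\in\NN^n,\ A\alpha=\bb}\bx^\alpha,\qquad
\bar E(\bx;\bb)=\sum_{\alpha\in\PP^n,\ A\alpha=-\bb}\bx^\alpha,
\]
where $\NN$ and $\PP$ are the nonnegative and the positive integers.
One says that the system has the \emph{R-property} when
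\begin{equation}\label{e-classical}
E(\bx;\bb)=(-1)^{n-r}\bar E(\bx^{-1};\bb).
\end{equation}
The basic result of this kind is due to Stanley
\cite[Theorem~4.1]{magic}.

\begin{thm}[Reciprocity Theorem]\label{t-recip}
If $A\alpha=\mathbf 0$ has a solution in $\PP^n$, then it has the
R-property.
\end{thm}

Short proofs of this homogeneous case can be found in
\cite{BD,BS,xin}.

For general $\bb$, Stanley's monster reciprocity theorem
\cite[Theorem~10.2]{rec} deduces the R-property of the system from
that of certain single equations produced by Gaussian elimination. Its
proof is a long computation of iterated residues. Stanley later
studied the R-property through local cohomology \cite{local}. Xin
\cite[Theorem~4.2]{xin} extended the monster theorem to other series
expansions, and gave the simplest proof that we know of. That proof
takes one constant term at a time in a field of Malcev--Neumann
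series. It rests on an error formula for Elliott-rational functions,
on partial fractions with roots of unity, and on Stanley's criterion
for a single equation, which it quotes. Recently Xin, Xu and Zhang
\cite{XXZ}, again by partial fractions, identified the sums over roots
of unity with shifted simplicial cones, and derived
Theorem~\ref{t-recip} from this. These are the works closest to ours.

We prove Xin's theorem (Theorem~\ref{t-monster} below) without
computing any intermediate rational function. The coefficient of
$\bx^\alpha$ in $E(\bx;\bb)$, for $\alpha$ an integer solution of
\eqref{e-system}, is a polynomial of degree $n$ in the signs of
$\alpha_1,\dots,\alpha_n$. Every polynomial of degree at most $n-r$
obeys reciprocity, for a reason that takes a few lines. Each
elimination step lowers the degree by one at the cost of a single
remainder term, and the hypothesis of the theorem makes these
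remainders vanish. The criterion for a single equation comes from the
same degree count.

The induction along Gaussian elimination is that of \cite{rec,xin},
and our identity \eqref{e-telescope} is a counterpart, for indicator
functions, of the partial fraction recursions in \cite{xin,XXZ}. Two
further ideas are borrowed. Polynomials in step functions, filtered by
degree, are due to Varchenko and Gelfand \cite{VG}. Berline and Vergne
\cite{BV} used such polynomials on the spaces $A\alpha=\bb$, with sign
flips, to study wall-crossing. The principle that a polyhedron
containing a line has generating function zero is that of Lawrence
\cite{Law} and Khovanskii and Pukhlikov \cite{KP}; see \cite{BHS} for
an account, including Brion's role. What we add is the observation
that these ideas reduce the monster theorem to parity and a
telescoping sum.

Section~2 expresses the R-property in terms of signs. Section~3 treats
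polynomials of small degree and single equations. The monster theorem
is stated and proved in Section~4. The last two sections are not
needed for the proof. Section~5 gives examples and the error term, and
Section~6 deduces Theorem~\ref{t-recip}.

\section{Reciprocity in Terms of Signs}

We first recall the setting of \cite{xin}. Let
$\Lambda=(\lambda_1,\dots,\lambda_r)$ be new variables, let $C_j$ be
the $j$th column of $A$, and put
\[
u_j=x_j\Lambda^{C_j},\qquad
T=\frac{\Lambda^{-\bb}}{(1-u_1)\cdots(1-u_n)},\qquad
L=\{\alpha\in\ZZ^n: A\alpha=\bb\}.
\]
An \emph{ordering} $\rho$ is a total order $\prec$ on the Laurent
monomials in $\Lambda$ and $\bx$ that is compatible with
multiplication. It extends uniquely to monomials with rational
exponents, which we allow throughout. The reverse ordering is
$\bar\rho$. For a monomial $u\ne1$, let $\sgn u$ be $1$ if $u\succ1$
and $-1$ if $u\prec1$.

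For an integer $k$, let $\sigma(k)$ be $1$ if $k\ge0$ and $-1$ if
$k<0$, and apply $\sigma$ to vectors entrywise. The Malcev--Neumann
expansion of $1/(1-u)$ with respect to $\rho$ is $\sum_{k\ge0}u^k$ if
$u\succ1$, and $-\sum_{k<0}u^k$ if $u\prec1$. In both cases the
coefficient of $u^k$ is $(\sigma(k)+\sgn u)/2$. So the constant term
of $T$ in $\Lambda$ is
\begin{equation}\label{e-ct}
\CT^\rho_\Lambda T=\sum_{\alpha\in L}\bx^\alpha
\prod_{j=1}^n\frac{\sigma(\alpha_j)+\sgn u_j}{2},
\end{equation}
and the reader may take this as the definition. We say that $T$ has
the \emph{R-property with respect to $\rho$} if, as rational
functions,
\[
\CT^\rho_\Lambda T=(-1)^r\CT^{\bar\rho}_\Lambda T.
\]
When all $u_j\succ1$, this is \eqref{e-classical}.

Here a formal series $f=\sum_{\alpha\in\ZZ^n}f_\alpha\bx^\alpha$ is
called \emph{rational}, with \emph{value} $p/q$, if $qf=p$ for Laurent
polynomials $p$ and $q\ne0$. If also $q'f=p'$, then $q'p=qp'$, so the
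value is well defined. Rational series form a vector space on which
the value is linear. The rationality of \eqref{e-ct} is classical, and
we include a proof only for completeness. A \emph{box} is a product of
$n$ intervals of $\ZZ$, finite or infinite.

\begin{lem}\label{l-rational}
If $B$ is a box and $K$ is a coset of a subgroup $G$ of $\ZZ^n$, then
$f=\sum_{\alpha\in K\cap B}\bx^\alpha$ is rational.
\end{lem}

\begin{proof}
We use induction on the rank of $G$, the case $G=0$ being clear. Take
$0\ne v\in G$, so that $\bx^vf$ is the sum over $K\cap(B+v)$. Move $B$
to $B+v$ by unit steps in directions $j$ with $v_j\ne0$. Each step
adds at most one box and removes at most one box, each lying in a
hyperplane $\alpha_j=\text{const}$. Such a hyperplane meets $K$, if at
all, in a coset of a subgroup of smaller rank. Hence $(1-\bx^v)f$ is
rational, and so is $f$.
\end{proof}

Now let $P\in\QQ[z_1,\dots,z_n]$. The set of $\alpha$ with a given
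sign vector $\sigma(\alpha)$ is a box, so we may define
\begin{equation}\label{e-delta}
\Delta(P)=\text{the value of }\sum_{\alpha\in L}
\Bigl(P(\sigma(\alpha))-(-1)^{n-r}P(-\sigma(\alpha))\Bigr)\bx^\alpha .
\end{equation}
This is linear in $P$. For a vector $\eps$ of signs $\pm1$ indexed by
a subset $J$ of $\{1,\dots,n\}$, put
\[
H_\eps=\prod_{j\in J}\frac{z_j+\eps_j}{2}.
\]
At a point $\bz\in\{\pm1\}^n$, this polynomial is $\pm1$ if $\bz$
agrees with $\eps$ on $J$, and is $0$ otherwise. For
$\eps=(\sgn u_1,\dots,\sgn u_n)$ we have
$H_\eps(-\bz)=(-1)^nH_{-\eps}(\bz)$, so \eqref{e-ct} gives
\begin{equation}\label{e-defect}
\CT^\rho_\Lambda T-(-1)^r\CT^{\bar\rho}_\Lambda T=\Delta(H_\eps).
\end{equation}
Thus the R-property says that $\Delta(H_\eps)=0$.

\section{Reciprocity of Polynomials of Small Degree}

The following lemma is the source of all reciprocity in this paper.

\begin{lem}\label{l-degree}
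If $\deg P\le n-r$, then $\Delta(P)=0$.
\end{lem}

\begin{proof}
We may assume that $P$ is a monomial. If its degree is $n-r$, then
every coefficient in \eqref{e-delta} is zero. Otherwise $P$ involves
fewer than $n-r$ variables. Then there is a nonzero $v\in\ZZ^n$ with
$Av=\mathbf 0$ and with $v_j=0$ whenever $z_j$ occurs in $P$, since
these are fewer than $n$ linear conditions. The series in
\eqref{e-delta} is annihilated by $1-\bx^v$, so its value is $0$.
\end{proof}

Consider next a single equation $\sum_jc_j\alpha_j=\beta$ with the
$c_j$ not all zero. Rational coefficients are allowed, it being
understood that denominators are cleared. Call an integer solution
$\alpha$ an \emph{obstruction} if $\sigma(\alpha_j)\sgn c_j$ is the
same for all $j$ with $c_j\ne0$. Lemma~\ref{l-degree} gives a quick
proof of Stanley's criterion \cite[Proposition~10.3]{rec}.

\begin{prop}\label{p-single}
For any ordering, a single equation has the R-property if and only if
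it has no obstruction.
\end{prop}

\begin{proof}
An unknown with $c_j=0$ only multiplies both constant terms by
$1/(1-x_j)$, so assume that all $c_j\ne0$. Let $\eps$ be as in
\eqref{e-defect}, and let $\eta_j=\sgn c_j$. Then $H_\eps-H_\eta$ has
degree at most $n-1$, so $\Delta(H_\eps)=\Delta(H_\eta)$ by
Lemma~\ref{l-degree}. The series defining $\Delta(H_\eta)$ is
$\sum\pm\bx^\alpha$, summed over the obstructions. This sum is finite,
because for an obstruction the numbers $c_j\alpha_j$ are all $\ge0$ or
all $\le0$, and add up to $\beta$. Its value is therefore zero exactly
when it is empty.
\end{proof}

\section{The Monster Reciprocity Theorem}

To state the theorem we describe Gaussian elimination, with a monomial
$y_j$ written above column $j$. We start from \eqref{e-system} with
$y_j=x_j$. After pivoting on a sequence $I=(i_1,\dots,i_p)$ of
columns, there remain equations numbered $p+1,\dots,r$ in the unknowns
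$\alpha_j$, $j\notin I$. For $p<r$ we call the first of them,
\[
\sum_{j\notin I}c_j\alpha_j=\beta,
\]
the \emph{leading equation} of $I$. To \emph{pivot} on a column $k$
with $c_k\ne0$, use the leading equation to eliminate $\alpha_k$ from
the later equations, replace each $y_j$ by $y_jy_k^{-c_j/c_k}$, and
discard the leading equation and column $k$. The extended sequence is
written $Ik$.

If $a_{ij}$ are the coefficients at stage $I$, put
$u^I_j=y_j\prod_{i>p}\lambda_i^{a_{ij}}$. Thus $u^\emptyset_j=u_j$.
Pivoting replaces $a_{ij}$ by $a_{ij}-a_{ik}c_j/c_k$, so
\begin{equation}\label{e-pivot}
u^{Ik}_j=u^I_j\,(u^I_k)^{-c_j/c_k}.
\end{equation}
At every stage $y_j$ is $x_j$ times a monomial in
$x_{i_1},\dots,x_{i_p}$, so the $u^I_j$ are multiplicatively
independent. The leading equation is equation $p+1$ of
\eqref{e-system} plus a combination of the earlier ones. Hence it
holds on $L$, and the $c_j$ are not all zero.

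\begin{dfn}[{\cite[Definition~4.1]{xin}}]
The empty sequence is a \emph{contribution sequence}. If $I$ is a
contribution sequence of length $p<r$, then so is $Ik$ provided that,
at stage $I$, we have $c_k\ne0$ and
$y_k^{-\sgn c_k}\prec\lambda_{p+1}$.
\end{dfn}

In the notation of \cite{xin}, the leading equation of $I$ is the
second row of $T\leftarrow RD\langle i_1,\dots,i_p\rangle$. The
ordering is required to satisfy
\begin{equation}\label{e-star}
y\succ\lambda_s\quad\Longrightarrow\quad yM\succ\lambda_s^q
\tag{$*$}
\end{equation}
for all $s$, all monomials $y\ne1$ in $\bx$ and $M$ in
$\lambda_{s+1},\dots,\lambda_r$, and all rational $q>0$. This is
condition $(\divideontimes)$ of \cite{xin}, read with fractional
powers, as the proof given there requires. Example~\ref{x-star} shows
that the theorem would be false if $q$ were confined to the integers.

\begin{thm}[Generalized Monster Reciprocity Theorem]\label{t-monster}
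Let $\rho$ satisfy \eqref{e-star}. Suppose that the leading equation
of every contribution sequence of length less than $r$ has the
R-property. Then $T$ has the R-property with respect to $\rho$.
\end{thm}

\begin{proof}
For a sequence $I$ of $p$ pivots, put $\eps^I_j=\sgn u^I_j$ for
$j\notin I$, and $P_I=H_{\eps^I}$. We show by downward induction on
$p$ that $\Delta(P_I)=0$ for every contribution sequence $I$. By
\eqref{e-defect}, the case $p=0$ is the theorem. If $p=r$, then $P_I$
has degree $n-r$ and Lemma~\ref{l-degree} applies.

Let $p<r$. For $c_j\ne0$ put $t_j=(u^I_j)^{1/c_j}$. These monomials
are distinct, and by \eqref{e-pivot},
\[
\eps^I_j=\sgn c_j\cdot\sgn t_j,\qquad
\eps^{Ik}_j=\sgn c_j\cdot\sgn(t_j/t_k)\quad(j\ne k).
\]
For $c_j=0$ we have $\eps^{Ik}_j=\eps^I_j$. Call $k$ \emph{active} if
$c_k\ne0$ and $t_k\succ1$. For active $k$, then, $\eps^{Ik}$ arises
from $\eps^I$ by deleting entry $k$ and reversing the entries $j$ with
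$1\prec t_j\prec t_k$.

In the product $P_I=\prod_j(z_j+\eps^I_j)/2$, reverse the active signs
one at a time, in increasing order of $t_k$. When the turn of $k$
comes, its factor decreases by $\eps^I_k=\sgn c_k$, and the other
factors multiply to $P_{Ik}$. Hence
\begin{equation}\label{e-telescope}
P_I=R_I+\sum_{k\text{ active}}(\sgn c_k)\,P_{Ik},
\end{equation}
where the final product is
\[
R_I=\prod_{j\notin I,\ c_j\ne0}\frac{z_j-\sgn c_j}{2}
\prod_{j\notin I,\ c_j=0}\frac{z_j+\eps^I_j}{2}.
\]

If $\alpha\in L$ and $R_I$ is nonzero at $\sigma(\alpha)$ or at
$-\sigma(\alpha)$, then $(\alpha_j)_{j\notin I}$ is an obstruction for
the leading equation. There is none, by Proposition~\ref{p-single}, so
$\Delta(R_I)=0$.

Finally, $Ik$ is a contribution sequence for every active $k$. Indeed,
\[
t_k^{-|c_k|}=y_k^{-\sgn c_k}\,M\,\lambda_{p+1}^{-|c_k|}
\]
with $M$ a monomial in $\lambda_{p+2},\dots,\lambda_r$, so
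$y_k^{-\sgn c_k}\succ\lambda_{p+1}$ would give $t_k\prec1$ by
\eqref{e-star}. Thus $\Delta(P_{Ik})=0$ by induction, and
\eqref{e-telescope} gives $\Delta(P_I)=0$.
\end{proof}

\section{Examples and Applications}

\begin{exa}
We follow the proof on the system of \cite[Example~5.1]{xin},
\[
3\alpha_1-\alpha_2-2\alpha_3=b_1,\qquad
-\alpha_1+\alpha_2-\alpha_3=b_2.
\]
Order the monomials lexicographically, comparing the exponents of the
$x$'s first, and write $h_j=(z_j+1)/2$. At first only column $1$ is
active. The next leading equation is a positive multiple of
$2\alpha_2-5\alpha_3=b_1+3b_2$, and only column $2$ is active. Two
uses of \eqref{e-telescope} give
\[
h_1h_2h_3=(h_1-1)h_2h_3+(h_2-1)h_3+h_3.
\]
If both leading equations have the R-property, the first two terms on
the right vanish at $\pm\sigma(\alpha)$ for all $\alpha\in L$. So a
point of $L$ is nonnegative if $\alpha_3\ge0$, and has all entries
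negative if $\alpha_3<0$. The series
$E(\bx;\bb)+\bar E(\bx^{-1};\bb)$ is then the sum over the whole line
$L$, and its value is $0$.
\end{exa}

Identity \eqref{e-telescope} holds for every ordering and every
sequence of fewer than $r$ pivots. Call a sequence \emph{active} if
each of its pivots is active when chosen, and let $\sgn I$ be the
product of the signs of its pivot entries $c_k$. Iterating
\eqref{e-telescope}, and applying Lemma~\ref{l-degree} to the
sequences of length $r$, we obtain an error term. Other forms of it
appear in \cite{local} and \cite[Theorem~3.8]{xin}.

\begin{cor}\label{c-error}
For every ordering $\rho$,
\[
\CT^\rho_\Lambda T-(-1)^r\CT^{\bar\rho}_\Lambda T
=\sum_I(\sgn I)\,\Delta(R_I),
\]
where $I$ runs over the active sequences of length less than $r$. The
term of $I$ vanishes if its leading equation has the R-property.
\end{cor}

\begin{rem}
Like the proof in \cite{xin}, we started from $y_j=x_j$. The theorem
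persists for arbitrary initial monomials $w_j$ free of $\Lambda$, with
$w_j\Lambda^{C_j}\ne1$, if \eqref{e-star} is assumed for $y=1$ as
well. To see this, let $\phi$ be the substitution $x_j\mapsto w_j$.
Order the monomials in $\Lambda,\bx$ by their images under $\phi$,
breaking ties by any fixed ordering. The last paragraph of the proof
shows that active sequences are contribution sequences for the $w_j$.
So $T$ has the R-property by Corollary~\ref{c-error}.

It remains to apply $\phi$ to this identity. By
\cite[Chapter~I, \S\S2--3]{cca}, each of the two constant terms has a
denominator made of factors $1-\bx^g$, where $g\ne\mathbf 0$,
$Ag=\mathbf 0$, and the numbers $g_j\sgn u_j$ are all $\ge0$ or all
$\le0$. Since $\phi(\bx^g)=\prod_j\phi(u_j)^{g_j}\ne1$, the
substitution is legitimate.
\end{rem}

We turn to the range of $q$ in \eqref{e-star}. The notation used for
this condition in \cite{xin} is defined there with integer $q$, before
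fractional powers are admitted. When $\lambda_s\succ1$ this makes no
difference: $y\succ\lambda_s$ implies $y^N\succ\lambda_s$ for all
$N\in\PP$, so denominators can be cleared. Nor does it matter when
every $y\ne1$ is larger than all monomials in $\Lambda$ or smaller
than all of them, for then \eqref{e-star} holds outright. These cases
cover the orderings to which the theorem is applied in \cite{xin}. In
general, however, fractional $q$ is needed.

\begin{exa}\label{x-star}
Take $\bb=\mathbf 0$ and
\[
A=\begin{pmatrix}-2&3&-1&0\\-2&3&0&-1\\-1&2&-1&0\\0&0&0&1\end{pmatrix}.
\]
Declare a monomial $\succ1$ if its first nonzero exponent in the basis
$x_4$, $x_3$, $\lambda_1^{-1},\dots,\lambda_4^{-1}$, $u_1$, $u_2$ is
positive. Then $L=\{\mathbf 0\}$ and all $u_j\succ1$. The two constant
terms are $1$ and $0$, so the R-property fails.

Since all $\lambda_s\prec1$, condition \eqref{e-star} for integer $q$
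reduces to $q=1$. A monomial $y$ in $x_1,x_2$ is
$(\lambda_1\lambda_2)^a\lambda_3^{a'}$ times a monomial in $u_1,u_2$.
It follows that $M$ can change the sign of $y/\lambda_s$ only if $s=1$
and $a=1$, or if $s=3$ and
$y=x_1^{-3}x_2^{-2}=\lambda_3u_1^{-3}u_2^{-2}$. In both cases
$y\prec\lambda_s$. So \eqref{e-star} holds for integer $q$.

For a third pivot $k$ we have $y_k^{-\sgn c_k}=\bx^{-v/|v_k|}$, where
$v$ is supported on the three pivot columns and $Av$ begins with
$0,0,1$. Thus $v$ is $(3,2,0,0)$, $(1,0,-2,-2)$ or $(0,-1,-3,-3)$, and
in each case $\bx^{-v/|v_k|}\succ\lambda_3$. Hence no contribution
sequence has length $3$. Every equation to be tested is therefore a
combination of the first three, and is solved by $(1,1,1,1)$. It has
the R-property by Theorem~\ref{t-recip}.
\end{exa}

\section{Homogeneous Systems}

For $\bb=\mathbf 0$, one positive solution disposes of all the leading
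equations at once. This observation is also the basis of \cite{BD}.

\begin{thm}\label{t-hom}
If $\bb=\mathbf 0$ and $A\gamma=\mathbf 0$ for some $\gamma\in\PP^n$,
then $T$ has the R-property with respect to every ordering.
\end{thm}

\begin{proof}
A leading equation $\sum_jc_j\alpha_j=0$ is solved by $\gamma$, so it
has coefficients of both signs. For an obstruction $\alpha$, the terms
$c_j\alpha_j$ would be all $\ge0$ or all $\le0$, hence all zero. Then
$\sigma(\alpha_j)=1$ whenever $c_j\ne0$, and the nonzero $c_j$ would
have only one sign. So there is no obstruction, and
Proposition~\ref{p-single} and Corollary~\ref{c-error} apply.
\end{proof}

An ordering with all $u_j\succ1$ gives Theorem~\ref{t-recip}. Other
choices of the signs of the $u_j$ give Stanley's reciprocal domain
theorem \cite[Proposition~8.3]{rec}.

\end{document}
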